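\documentclass[11pt,oneside]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=black,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\renewcommand{\H}{\mathbb H}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Isom}{\operatorname{Isom}}

\title[Incommensurable polytopes by folding]{Incommensurable noncompact hyperbolic Coxeter polytopes by folding}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Coxeter polytopes, commensurability, Galois conjugation, exponential growth}
\subjclass[2010]{51F15, 51M10, 22E40}

\begin{document}

\begin{abstract}
We give an elementary proof of the theorem of Guo, Ma, Zang, and Zheng that the number of commensurability classes of noncompact hyperbolic Coxeter polytopes grows at least exponentially with volume in dimensions $4$, $5$, $6$, $7$, and $9$. The proof also covers dimension $8$. The polytopes are written down in the upper half-space, and they are told apart by observing that a Galois conjugation folds them.
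\end{abstract}

\maketitle

\section*{Introduction}

A Coxeter polytope in $\H^n$ is a convex polytope whose dihedral angles are integer submultiples of $\pi$. Two of them are \textit{commensurable} if their reflection groups, after a conjugation in $\Isom(\H^n)$, share a subgroup of finite index. Allcock \cite{All06} produced infinitely many Coxeter polytopes of finite volume in each dimension up to $19$, but his doubling construction does not change the commensurability class. For manifolds, Raimbault \cite{Rai13} and Gelander and Levit \cite{GL14} obtained many classes by gluing the pieces of Gromov and Piatetski-Shapiro \cite{GPS88} in different patterns. Bogachev, Douba, and Raimbault \cite{BDR24} carried this method over to Makarov's compact garlands in $\H^4$ and $\H^5$. In 2026, Guo, Ma, Zang, and Zheng \cite[Theorem~0.2]{GMZZ26} proved the following theorem for $n=4,5,6,7,9$.

\begin{theorem}\label{thm:main}
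Let $4\le n\le 9$. There is a constant $c(n)>1$ such that, for all sufficiently large $V$, the noncompact Coxeter polytopes in $\H^n$ of volume less than $V$ represent at least $c(n)^V$ commensurability classes. In particular, there are infinitely many pairwise incommensurable noncompact Coxeter polytopes of finite volume in $\H^n$.
\end{theorem}

Their proof selects quasi-arithmetic blocks, dimension by dimension, from classification lists, and distinguishes the ambient groups by computing determinants and Hasse invariants. It then extends the Zariski density arguments of \cite{GPS88,Rai13,GL14,BDR24} to cusped orbifolds. More recently, Guo \cite{Guo26} found infinitely many classes of right-angled polytopes in $\H^7$, again by way of \cite{GL14}.

The proof below needs no classification, no computer, and no theory of arithmetic groups. Our two blocks come from the root system $D_{n-2}$ and are checked by hand. They sit side by side in the upper half-space, and the ratio of their widths is irrational. A Galois conjugation therefore reverses one kind of block relative to the other, which folds a chain of blocks like a strip of paper. Folding shortens every closed geodesic that crosses a crease, whereas Galois conjugation cannot shorten a closed geodesic whose characteristic polynomial is rational. This locates the creases from the commensurability class, and their spacing records the order of the blocks. We have not found the case $n=8$ in the literature. The census of $5$-polytopes with eight facets in \cite{GMZZ26} is a separate result, which we neither use nor reprove.

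Several ingredients are borrowed. Gluing Coxeter polytopes goes back to Makarov \cite{Mak68}, and was used in higher dimensions by Ruzmanov and Vinberg; see \cite{Vin15}. Counting the classes by words is due to \cite{Rai13,BDR24}. Blocks whose two gluing facets share a cusp are used in \cite{GMZZ26}, partly following the list of Roberts \cite{Rob15}, and we claim no novelty for the individual blocks. Mila \cite{Mil19} observed, in computing trace fields, that Galois conjugation changes a gluing isometry at most by the reflection in the gluing hypersurface. Equivariant folding maps are used to compare lengths on surfaces in \cite{GKW15}. Our contribution is the uniform construction and the use of folding to decide commensurability.

Section~\ref{sec:prelim} collects the standard facts we need, and Section~\ref{sec:blocks} constructs the blocks. In Section~\ref{sec:invariant} we glue them and show how to detect the creases. The count in Section~\ref{sec:families} finishes the proof of Theorem~\ref{thm:main}.

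\section{Preliminary}\label{sec:prelim}

We work in the upper half-space $\H^n=\{(z,t):z\in\R^{n-1},\ t>0\}$ and call $t$ the \textit{height}. The distance between points $p,p'$ of heights $t,t'$ is given by
\begin{equation}\label{eq:dist}
\cosh d(p,p')=1+\frac{|p-p'|^2}{2tt'}.
\end{equation}
Hyperplanes are vertical half-planes and hemispheres. A vertical hyperplane at distance $h<r$ from the center of a hemisphere of radius $r$ meets it at the angle $\arccos(h/r)$, measured outside the hemisphere on the side of the center. Two hemispheres of radii $r,r'$ with centers at distance $D$ are orthogonal if $D^2=r^2+r'^2$. If $D>r+r'$, their hyperbolic distance $h$ satisfies
\begin{equation}\label{eq:spheres}
\cosh h=\frac{D^2-r^2-r'^2}{2rr'}.
\end{equation}

The map $(z,t)\mapsto t^{-1}(z,1,|z|^2+t^2)$ identifies $\H^n$ with the hyperboloid model of the form $|z|^2-\alpha\beta$ in the variables $(z,\alpha,\beta)$. In this way isometries become real matrices of size $n+1$. The hemisphere with center $z_0$ and radius $r$, and the vertical hyperplane $\langle z,\nu\rangle=h$, have the normal vectors
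\begin{equation}\label{eq:normals}
(z_0,\,1,\,|z_0|^2-r^2)\qquad\text{and}\qquad(\nu,\,0,\,2h).
\end{equation}
Let $\ell(\gamma)$ be the logarithm of the spectral radius of an isometry $\gamma$. Then $d(p,\gamma p)\ge\ell(\gamma)$ for all $p$, with equality when $\gamma$ is loxodromic and $p$ lies on its axis.

We use the following classical theorem; see \cite[Chapter~5]{VS93} and \cite[Chapters~7 and~12]{Rat06}.

\begin{theorem}\label{thm:poincare}
Let $\Gamma$ be the group generated by the reflections in the facets of a Coxeter polytope $P\subseteq\H^n$ of finite volume. The translates of $P$ form a locally finite tiling of $\H^n$, and each $\Gamma$-orbit meets $P$ exactly once. The stabilizer of $p\in P$ is generated by the reflections in the facets containing $p$. The fixed point of any parabolic element of $\Gamma$ is $\Gamma$-equivalent to an ideal vertex of $P$.
\end{theorem}

\begin{lemma}\label{lem:cover}
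Let $R\subseteq\R^{n-1}$ be a compact convex polytope with nonempty interior that is covered by finitely many closed balls. Remove from $R\times(0,\infty)$ the open half-balls over them. The remaining convex polytope has finite volume and finitely many ideal points.
\end{lemma}

\begin{proof}
Its ideal points other than $\infty$ lie on finitely many spheres, so they contain no open subset of $\partial\H^n$. In the Klein model, the Euclidean polyhedron defined by the same half-spaces must then lie in the closed unit ball, since otherwise its interior would meet the unit sphere. It is thus the convex hull of finitely many points of the closed ball.
\end{proof}

\section{Two Coxeter blocks in dimensions four to nine}\label{sec:blocks}

\subsection{The blocks}
Put $k=n-2$, so that $2\le k\le7$, and write $z=(x,y)\in\R\times\R^k$. Let
\[
\Delta=\{y\in\R^k:\ 0\le y_i\pm y_j\le1\text{ for all }i<j\}
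\]
be the fundamental alcove of the root system $D_k$ \cite[Chapter~VI]{Bou68}; for $k=2$ it is a square. Its dihedral angles are $\pi/2$ or $\pi/3$, and its reflection group contains the translations by $\Lambda=\{y\in\Z^k:\sum y_i\text{ is even}\}$. Let $u_j$ be the vector whose first $j$ coordinates are $\frac12$ and whose other coordinates are $0$. The vertices of $\Delta$ are
\[
0=u_0,\quad e=(1,0,\dots,0),\quad s=u_k,\quad s'=(\tfrac12,\dots,\tfrac12,-\tfrac12),\quad\text{and}\quad u_j\ \ (2\le j\le k-2).
\]
Set
\[
v_1=s,\qquad v_2=\begin{cases}0,&k\le4,\\ e,&k\ge5,\end{cases}\qquad \delta_b=\sqrt{4-|v_b|^2}\quad(b=1,2).
\]
Thus $\delta_1^2=4-k/4$, while $\delta_2^2$ is $4$ or $3$. For $k=2,\dots,7$, the ratio $\delta_1^2/\delta_2^2$ equals $\frac78,\frac{13}{16},\frac34,\frac{11}{12},\frac56,\frac34$. Hence
\begin{equation}\label{eq:widths}
\sqrt2<\delta_1<\delta_2\qquad\text{and}\qquad\delta_1/\delta_2\notin\Q.
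\end{equation}

The \textit{block} $P_b$ is obtained from $[0,\delta_b]\times\Delta\times(0,\infty)$ by removing two \textit{large} open half-balls, of radius $\sqrt2$, centered at $(0,0)$ and $(\delta_b,v_b)$. When $b=2$ and $k\in\{6,7\}$, we also remove two \textit{small} ones, of radius $\rho=\frac12\sqrt{k-5}$, centered at $(\frac{\sqrt3}2,s)$ and $(\frac{\sqrt3}2,s')$. The hyperplanes $x=0$ and $x=\delta_b$ are the \textit{end walls}, and the other vertical bounding hyperplanes are the \textit{side walls}. Each large hemisphere contains a facet, because its top is higher than the rest of the hemispheres near it.

\subsection{Angles and volumes}

\begin{lemma}\label{lem:angles}
All dihedral angles of $P_b$ are $\pi/2$ or $\pi/3$. Each end wall meets exactly one of the hemispheres, namely the large one centered on it.
\end{lemma}

\begin{proof}
The side walls meet each other at the angles of $\Delta$ and are orthogonal to the end walls. At the points $0,e,s,s'$, every $y_i\pm y_j$ with $i<j$ is $0$ or $1$. So the distance from any center to any side wall is $0$ or $1/\sqrt2$. A large hemisphere therefore meets each side wall at the angle $\pi/2$ or $\pi/3$. It is orthogonal to one end wall and misses the other, as $\delta_b>\sqrt2$. The two large hemispheres are orthogonal, as $\delta_b^2+|v_b|^2=4$.

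Since $\rho\le1/\sqrt2<\sqrt3/2$, a small hemisphere misses the end walls, and it is orthogonal to every side wall that it meets in $\H^n$. Its center has squared distance $\frac34+\frac k4=2+\rho^2$ from both large centers, so it is orthogonal to both large hemispheres. Finally, the two small centers are at distance $1$. The small hemispheres are thus disjoint in $\H^n$ for $k=6$ and orthogonal for $k=7$.
\end{proof}

\begin{lemma}\label{lem:volume}
The blocks $P_1$ and $P_2$ have finite volume and finitely many ideal points.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:cover}, it suffices to show that the closed balls cover $[0,\delta_b]\times\Delta$.

\textit{The block $P_1$.} The two balls cover the segment $[0,\delta_1]\times\{y\}$ provided that
\[
\sqrt{2-|y|^2}+\sqrt{2-|y-s|^2}\ \ge\ \delta_1.
\]
The radicands are positive at the vertices of $\Delta$, hence on $\Delta$, and the left side is concave. So we need only check the vertices. At $u_j$, including $0$ and $s$, we have $|y|^2+|y-s|^2=k/4$, and the inequality follows from $\sqrt A+\sqrt B\ge\sqrt{A+B}$. At $e$ and $s'$, the square of the left side is
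\[
\Bigl(1+\sqrt{2-k/4}\Bigr)^2=3-\frac k4+\sqrt{8-k}\ \ge\ 4-\frac k4=\delta_1^2.
\]

\textit{The block $P_2$ for $k\le4$.} Here $\delta_2=2$, and $|y|\le1$ on $\Delta$. Each point of $[0,2]\times\Delta$ is therefore within $\sqrt2$ of $(0,0)$ or $(2,0)$.

\textit{The block $P_2$ for $k\ge5$.} Here $\delta_2=\sqrt3$. The block is symmetric under $y_k\mapsto-y_k$ and under $(x,y_1)\mapsto(\sqrt3-x,1-y_1)$, so we may assume $\frac12\ge y_1\ge\dots\ge y_k\ge0$. With $S=\sum y_i$, we then have $|y|^2\le y_1S$. Put
\[
f_0=x^2+|y|^2-2,\qquad f_1=(x-\sqrt3)^2+|y|^2-2y_1-1,\qquad g=\bigl(x-\tfrac{\sqrt3}2\bigr)^2+|y|^2-S+\tfrac54.
\]
The large balls are $\{f_0\le0\}$ and $\{f_1\le0\}$. Also $g=|(x,y)-(\frac{\sqrt3}2,s)|^2-\frac{k-5}4$, so $\{g<0\}$ is empty for $k=5$ and lies in a small ball otherwise. We may thus assume $g\ge0$.

If $x\le\frac{\sqrt3}2$, then $x^2+(x-\frac{\sqrt3}2)^2\le\frac34$, and
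\[
f_0\le f_0+g\le2|y|^2-S\le(2y_1-1)S\le0.
\]
If $x\ge\frac{\sqrt3}2$ and $S\ge1$, then in the same way
\[
f_1\le f_1+g\le2|y|^2-S+1-2y_1\le(2y_1-1)(S-1)\le0.
\]
If $x\ge\frac{\sqrt3}2$ and $S\le1$, then $|y|^2\le y_1$ and $f_1\le\frac34-y_1-1<0$.
\end{proof}

\section{Commensurability invariant}\label{sec:invariant}

\subsection{Rational geodesics}
Call a geodesic \textit{rational} for a discrete group $\Gamma<\Isom(\H^n)$ if it is the axis of a loxodromic element of $\Gamma$ whose characteristic polynomial lies in $\Q[T]$. The positive powers of such an element have the same axis and again have rational characteristic polynomials. Consequently:

\begin{lemma}\label{lem:invariant}
If $g\Gamma g^{-1}$ and $\Gamma'$ share a subgroup of finite index, then $g$ maps the set of rational geodesics of $\Gamma$ onto that of $\Gamma'$. \qed
\end{lemma}

\subsection{Gluing the blocks}
Let $Q_b$ be the union of $P_b$ and its mirror image in $x=\delta_b$. It has width $2\delta_b$, and both of its end facets are copies of $\{(y,t):y\in\Delta,\ |y|^2+t^2\ge2\}$. Given a word $w=w_1\cdots w_r$ in which both letters $1$ and $2$ occur, place translates of $Q_{w_1},\dots,Q_{w_r}$ side by side along the $x$-axis. Their union $X_w$ lies over $[0,L]\times\Delta$, where $L=2\sum\delta_{w_i}$.

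Adjacent blocks share the large half-ball centered on their common wall, and by Lemma~\ref{lem:angles} no other half-ball reaches that wall. So $X_w$ is $[0,L]\times\Delta\times(0,\infty)$ with all the half-balls removed. In particular it is convex, and each of its dihedral angles is a dihedral angle of a block. Hence $X_w$ is a Coxeter polytope of finite volume with an ideal vertex at $\infty$. Let $\Gamma_w$ be its reflection group.

Say that the interval of the $x$-axis occupied by $Q_{w_i}$ has \textit{type} $w_i$, and extend the types to all of $\R$ by the reflections $x\mapsto-x$ and $x\mapsto2L-x$. Let $C_w\subseteq\R$ be the set of points where the type changes. The hyperplanes $x=c$ with $c\in C_w$ are the \textit{creases}, and the components of $\R\setminus C_w$ are the \textit{gaps}. The length of a gap of type $b$ is an integer multiple of $\delta_b$. Conjugating by reflections in the vertical facets, we see that $\Gamma_w$ contains the reflection in the hemisphere of radius $\sqrt2$ centered at $(c,\mu)$, for all $c\in C_w$ and $\mu\in\Lambda$.

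\subsection{Galois conjugation as folding}
The field $K=\Q(\delta_1,\delta_2)$ is Galois over $\Q$. By \eqref{eq:widths}, it has an automorphism $\sigma$ that moves $\delta_1/\delta_2$. Thus $\sigma(\delta_b)=\varepsilon_b\delta_b$, where $\varepsilon_1=-\varepsilon_2\in\{\pm1\}$.

Each hemisphere of $X_w$ has a rational squared radius and a center $(c,y)\in K\times\Q^k$. By \eqref{eq:normals}, the matrices in $\Gamma_w$ have entries in $K$. Applying $\sigma$ to the entries sends the reflection in such a hemisphere to the reflection in the hemisphere of the same radius centered at $(\sigma(c),y)$. It sends the reflection in $x=L$ to the reflection in $x=\sigma(L)$, and it fixes the other generators. So it defines a homomorphism $\sigma\colon\Gamma_w\to\Isom(\H^n)$.

Let $\varphi\colon\R\to\R$ be the continuous function with $\varphi(0)=0$ and slope $\varepsilon_b$ on the gaps of type $b$. Put $\psi(x,y,t)=(\varphi(x),y,t)$.

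\begin{lemma}\label{lem:fold}
There is a $1$-Lipschitz map $\Phi\colon\H^n\to\H^n$ that agrees with $\psi$ at heights greater than $\sqrt2$ and satisfies $\Phi\circ\gamma=\sigma(\gamma)\circ\Phi$ for all $\gamma\in\Gamma_w$.
\end{lemma}

\begin{proof}
Adding up widths shows that $\varphi(c)=\sigma(c)$ whenever $c$ is an endpoint or the midpoint of the interval occupied by a block of $X_w$. This applies to $0$, to $L$, and to the $x$-coordinate $c$ of the center of any hemisphere. On that hemisphere we have $|\varphi(x)-\varphi(c)|=|x-c|$, since no point of $C_w$ lies strictly between $x$ and $c$. Therefore, if $\tau$ is the reflection in a facet of $X_w$, then $\psi$ maps that facet into the mirror of $\sigma(\tau)$. By Theorem~\ref{thm:poincare}, the formula
\[
\Phi(\gamma p)=\sigma(\gamma)\psi(p),\qquad \gamma\in\Gamma_w,\ p\in X_w,
\]
gives a well-defined equivariant map.

On each translate of a block, $\Phi$ is the restriction of an isometry. These translates are closed and convex and form a locally finite cover, so every geodesic segment splits into finitely many pieces on which $\Phi$ is isometric. Hence $\Phi$ is $1$-Lipschitz.

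Finally, the region $t>\sqrt2$ is covered by the translates of $X_w$ under the group generated by the reflections $\tau$ in the vertical facets. Each of these satisfies $\psi\circ\tau=\sigma(\tau)\circ\psi$, because $\varphi(-x)=-\varphi(x)$ and $\varphi(2L-x)=2\sigma(L)-\varphi(x)$. So $\Phi=\psi$ on this region.
\end{proof}

We say that a geodesic \textit{crosses} a hyperplane if it meets it transversally.

\begin{proposition}\label{prop:crease}
A vertical hyperplane $H$ is a crease if and only if the heights at which rational geodesics of $\Gamma_w$ cross $H$ are bounded above.
\end{proposition}

\begin{proof}
Let $H$ be the crease $x=c$. Suppose that $\gamma\in\Gamma_w$ is loxodromic with rational characteristic polynomial, and that its axis crosses $H$ at a height greater than $\sqrt2$. Choose points $p,q$ on the axis, close to the crossing and on opposite sides of $H$, with $q$ between $p$ and $\gamma p$. The slope of $\varphi$ changes sign at $c$, so $\psi$ strictly decreases the Euclidean distance between $p$ and $q$ and preserves their heights. By \eqref{eq:dist} and Lemma~\ref{lem:fold}, we get $d(\Phi p,\Phi q)<d(p,q)$, and so
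\[
\ell(\sigma(\gamma))\le d(\Phi p,\Phi\gamma p)\le d(\Phi p,\Phi q)+d(\Phi q,\Phi\gamma p)<d(p,q)+d(q,\gamma p)=\ell(\gamma).
\]
This is impossible, since $\sigma(\gamma)$ and $\gamma$ have the same characteristic polynomial.

Now suppose that $H$ is not a crease. If $H$ has the form $x=c$, let $(c_-,c_+)$ be the gap containing $c$, and take any nonzero $\mu\in\Lambda$. Otherwise, take any gap $(c_-,c_+)$ and a vector $\mu\in\Lambda$ such that $(0,\mu)$ is not parallel to $H$. For a large integer $N$, put $z_\pm=(c_\pm,\pm N\mu)$. In both cases the boundary of $H$ cuts the segment $[z_-,z_+]$ transversally, at a point whose distances from $z_-$ and $z_+$ tend to infinity with $N$.

Let $\gamma\in\Gamma_w$ be the product of the reflections in the hemispheres of radius $\sqrt2$ centered at $z_-$ and $z_+$. Since $|z_+-z_-|^2=(c_+-c_-)^2+4N^2|\mu|^2$ is rational, \eqref{eq:spheres} shows that their distance $h$ has $\cosh h\in\Q$. The characteristic polynomial of $\gamma$ is $(T-1)^{n-1}(T^2-2T\cosh2h+1)$, which is rational. The axis of $\gamma$ is the common perpendicular of the two hemispheres. It is a semicircle whose endpoints lie on the line through $z_-$ and $z_+$, within $\sqrt2$ of these two points. It therefore crosses $H$ at a height that tends to infinity with $N$.
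\end{proof}

\section{Families with exponential growth}\label{sec:families}

Fix $m\ge2$. Let $\mathcal W_m$ be the set of the $2^m$ words obtained by concatenating $m$ syllables, each equal to $12$ or $122$.

\begin{lemma}\label{lem:words}
Let $w,w'\in\mathcal W_m$. If an isometry $g$ fixes $\infty$ and maps the set of rational geodesics of $\Gamma_w$ onto that of $\Gamma_{w'}$, then $w=w'$.
\end{lemma}

\begin{proof}
The isometry $g$ is a Euclidean similarity, so it multiplies all heights by one constant. By Proposition~\ref{prop:crease}, it maps the creases of $w$ onto those of $w'$. It thus induces an affine map of $\R$ taking $C_w$ onto $C_{w'}$.

Let $a_i\in\{1,2\}$ be the number of letters $2$ in the $i$th syllable of $w$. From the gap centered at $0$ to the gap centered at $L$, the lengths of the gaps are
\[
4\delta_1,\quad 2a_1\delta_2,\quad 2\delta_1,\quad 2a_2\delta_2,\quad\dots,\quad 2\delta_1,\quad 4a_m\delta_2,
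\]
and the remaining gaps are obtained by reflection. By \eqref{eq:widths}, the shortest length is $2\delta_1$ for both words, so the affine map preserves lengths. Since $\delta_1/\delta_2$ is irrational, the gaps of length $4\delta_1$ are exactly those centered at the points of $2L\Z$. Starting from any of them and moving in either direction, one reads the list above. Hence $w$ and $w'$ give the same $a_1,\dots,a_m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $w\in\mathcal W_m$, the polytope $X_w$ is a union of at most $6m$ blocks. By Lemma~\ref{lem:volume}, there are constants $A,B$, depending only on $n$, such that $\vol X_w\le Am$ and $X_w$ has at most $Bm$ ideal vertices.

Fix $w_0\in\mathcal W_m$. For each $w\in\mathcal W_m$ with $X_w$ commensurable to $X_{w_0}$, choose $g_w$ such that $g_w\Gamma_wg_w^{-1}$ and $\Gamma_{w_0}$ share a subgroup of finite index. As $\Gamma_w$ contains the translations by $\Lambda$, the point $g_w(\infty)$ is fixed by a parabolic element of $\Gamma_{w_0}$. By Theorem~\ref{thm:poincare}, after composing $g_w$ with an element of $\Gamma_{w_0}$, we may assume that $g_w(\infty)$ is an ideal vertex of $X_{w_0}$. If $g_w(\infty)=g_{w'}(\infty)$, then Lemmas~\ref{lem:invariant} and~\ref{lem:words}, applied to $g_{w'}^{-1}g_w$, give $w=w'$. So each commensurability class contains $X_w$ for at most $Bm$ words $w\in\mathcal W_m$.

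It follows that the noncompact Coxeter polytopes of volume at most $Am$ represent at least $2^m/(Bm)$ classes. Given a large $V$, take $m=\lceil V/A\rceil-1$, so that $V-A\le Am<V$. The theorem follows, with any $c(n)$ satisfying $1<c(n)<2^{1/A}$.
\end{proof}

\end{document}
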